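# Heavy-tailed Euler sampling without stochastic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Farghly, Balasubramanian and Erdogdu proved a Wasserstein bound for an Euler scheme with state-dependent noise that samples heavy-tailed densities $\pi\propto V^{-\beta}$. We give a short proof of their theorem, with the same hypotheses, step sizes and constants. We never introduce the underlying diffusion. Instead we compare one step of the scheme with an ordinary differential equation that preserves $\pi\otimes N(0,I)$. The estimate then follows from one Taylor expansion and Pythagoras' theorem.

## 1. The theorem

Throughout, $V:\mathbb R^d\to(0,\infty)$ is $C^2$ and $b=\beta-1$. We assume that, for positive constants $\alpha,L,C_V$,

$$
\alpha I\preceq\nabla^2V\preceq LI,\qquad |\nabla V|^2\le\alpha C_VV,\qquad \delta:=\frac{4b}{C_Vd}-1>0 .
$$

Let $\pi\propto V^{-\beta}$. Consider the chain

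$$
x_{k+1}=T(x_k,\xi_{k+1}),\qquad T(x,\xi)=x-hb\,\nabla V(x)+\sqrt{2hV(x)}\,\xi, \tag{1}
$$

where the $\xi_k$ are independent standard Gaussian vectors, independent of $x_0$. Write $\nu_k$ for the law of $x_k$, and put

$$
S=\big(d\,\mathbb E_\pi V\big)^{1/2},\qquad G=\big(\mathbb E_\pi|\nabla V|^2\big)^{1/2}.
$$

The following is the main theorem of [1] (Theorem 2 of the arXiv version, whose numbering we follow).

**Theorem A (He–Farghly–Balasubramanian–Erdogdu).** *Suppose that*

$$
0<h<\min\Big\{\frac1{4bL},\ \frac{2\delta}{3(1+\delta)\alpha b}\Big\}. \tag{2}
$$

*Then for every $k\ge1$,*

$$
W_2(\nu_k,\pi)\le(1-A)^kW_2(\nu_0,\pi)+\frac CA+\frac B{\sqrt{A(2-A)}}, \tag{3}
$$

*where*

$$
A=\frac{\alpha b\delta h}{3(1+\delta)},\qquad
B=4h\sqrt{\frac{\alpha b(3+\delta)}{(1+\delta)\delta}}\,\big(S+b\sqrt h\,G\big),\qquad
C=3bLh^{3/2}S+2b^2Lh^2G .
$$

Our argument gives a slightly stronger statement.

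**Theorem 1.** *Put*

$$
q=\Big((1-\alpha bh)^2+\tfrac12\alpha C_Vdh\Big)^{1/2},\qquad
B_0=\tfrac12h\sqrt{d+1}\,G,\qquad C_0=5bLh^{3/2}S .
$$

*If $0<h\le 1/(bL)$ and $q<1$, then for every $k\ge0$,*

$$
W_2(\nu_k,\pi)\le q^kW_2(\nu_0,\pi)+\frac{C_0}{1-q}+\frac{B_0}{\sqrt{1-q^2}} .
$$

Section 3 proves both theorems in full. Section 4 shows that the same argument gives the zeroth-order theorem of [1].

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [1, §7.1] couples (1) to the diffusion

$$
dX_t=-b\nabla V(X_t)\,dt+\sqrt{2V(X_t)}\,dB_t .
$$

Besides the contractivity of a gradient step, it uses four ingredients:

1. The construction of the diffusion, the invariance of $\pi$ under it, and the Itô isometry.
2. A separate proposition bounding $\mathbb E|X_t-X_0|^2$, proved by Gronwall's inequality.
3. A splitting of the stochastic integral by Young's inequality, with a parameter tuned to $\delta$ so that contraction survives.
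4. A recursion lemma quoted from Dalalyan and Karagulyan [2].

General mean-square frameworks [3, 4] also give a bias of order $\sqrt h$ for state-dependent noise, with their own constants and step restrictions. The framework of [4] is applied to mirror Langevin sampling in [5], and to the present class of targets in [6]. These arguments also go through the diffusion, and they rest on a general local-to-global error theorem.

For additive noise, it is standard to bound increments by stationarity, a device that can replace item 2. In that setting Pedrotti and Whalley [7] recently gave a short proof of a sharper bias bound, using the diffusion semigroup. Their theorem does not cover (1). I know of no earlier proof of Theorem A simpler than that of [1].

**What is new.** We couple (1) to a deterministic flow whose initial momentum is the Gaussian vector $\xi$ of the current step. At time $\sqrt{2h}$, the second-order Taylor polynomial of the position is exactly

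$$
T(x,\xi)+\tfrac h2(\xi\xi^{\mathsf T}-I)\nabla V(x).
$$

The extra term is orthogonal to every affine function of $\xi$, and the Euler step is affine in $\xi$. So there is no cross term to absorb.

This removes items 1–3. Invariance comes from Liouville's formula for ordinary differential equations, and the only remainder estimate is a pointwise bound on a third derivative. Item 4 is proved directly in a few lines.

Theorem 1 also allows larger steps than Theorem A and has at least twice its contraction rate. The bias is still of order $\sqrt h$, and we claim no better order of complexity.

**Credit for the ingredients.** The flow is the frictionless case of the Riemannian dynamics of Ma, Chen and Fox [8], with metric $V^{-1}I$. Viewing a Langevin step as one step of Hamiltonian Monte Carlo is classical [9]. A weak-consistency version for position-dependent diffusion appears in [10]. Comparison with an exact flow is standard for unadjusted Hamiltonian Monte Carlo; see [11]. Adding centred errors in square and other errors linearly is the usual principle of mean-square analysis, and our recursion has the same form as those in [1, 2].

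## 3. The proof

Write $\|Z\|=(\mathbb E|Z|^2)^{1/2}$ and $\sigma=\sqrt V$. We use three elementary consequences of the hypotheses:

$$
|\nabla\sigma|^2\le\tfrac14\alpha C_V,\qquad |\nabla V|^2\le2LV,\qquad d<2b. \tag{4}
$$

The first restates $|\nabla V|^2\le\alpha C_VV$. The second follows from

$$
0<V\big(x-\nabla V(x)/L\big)\le V(x)-|\nabla V(x)|^2/(2L).
$$

For the third, strong convexity gives $\sigma(x)\ge\sqrt{\alpha/2}\,|x-x_*|$, where $x_*$ minimizes $V$. Comparing this growth with the first inequality gives $C_V\ge2$. Hence $b>C_Vd/4\ge d/2$.

Since $V$ is comparable to $1+|x|^2$ and $b>d/2$, the measure $\pi$ is well defined and has a finite second moment. In particular $S$ and $G$ are finite.

### An exact step close to the Euler step

**Lemma.** *Let $X\sim\pi$ and $\xi\sim N(0,I)$ be independent. There is a function $X'$ of $(X,\xi)$ such that $X'\sim\pi$ and*

$$
X'=T(X,\xi)+N+R,\qquad N=\tfrac h2(\xi\xi^{\mathsf T}-I)\nabla V(X),\qquad\|R\|\le C_0 .
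$$

*Proof.* Put $a=2b+1$ and solve

$$
\dot x=\sigma(x)\,p,\qquad \dot p=-a\nabla\sigma(x),\qquad (x(0),p(0))=(X,\xi). \tag{5}
$$

*Invariance.* The initial density is proportional to $\rho=\sigma(x)^{-a-1}e^{-|p|^2/2}$. With $\psi=\sigma\rho$, the $C^1$ vector field $F$ in (5) satisfies

$$
\rho F=(-\nabla_p\psi,\ \nabla_x\psi).
$$

Thus $F\cdot\nabla\psi=0$. Each trajectory stays in a compact level set of $\psi$, so the flow $\Phi_t$ exists for all time. Also $\operatorname{div}(\rho F)=0$, so Liouville's formula gives

$$
\frac{d}{dt}\big[\rho(\Phi_t)\det D\Phi_t\big]=\operatorname{div}(\rho F)(\Phi_t)\,\det D\Phi_t=0 .
$$

By a change of variables, $(x(t),p(t))\sim\pi\otimes N(0,I)$ for every $t$. We take $X'=x(\tau)$ with $\tau=\sqrt{2h}$.

*Expansion.* Since $\sigma\nabla\sigma=\frac12\nabla V$, differentiating (5) gives

$$
\ddot x=\tfrac12(pp^{\mathsf T}-aI)\nabla V(x)=-b\nabla V(x)+\tfrac12(pp^{\mathsf T}-I)\nabla V(x).
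$$

Hence $x(0)+\tau\dot x(0)+\frac{\tau^2}2\ddot x(0)=T(X,\xi)+N$. By Taylor's formula, the remainder is

$$
R=\int_0^\tau\tfrac12(\tau-t)^2\,x'''(t)\,dt .
$$

*Remainder.* Differentiating once more,

$$
x'''=\tfrac12\sigma\,(pp^{\mathsf T}-aI)\nabla^2V\,p+\tfrac12(\dot pp^{\mathsf T}+p\dot p^{\mathsf T})\nabla V .
$$

By (4), $|\dot p|\,|\nabla V|=a|\nabla V|^2/(2\sigma)\le aL\sigma$. Therefore

$$
|x'''|\le\tfrac12L\,\sigma(x)\big(|p|^3+3a|p|\big).
$$

At each time, $x\sim\pi$ and $p\sim N(0,I)$ are independent. We have $\mathbb E|p|^2=d$ and $\mathbb E|p|^6=d(d+2)(d+4)\le d(d+3)^2$. Using $1\le d<2b$, we get

$$
\|x'''(t)\|\le\tfrac12LS\,(d+3+3a)=\tfrac12LS\,(d+6+6b)\le10\,bLS .
$$

Finally $\tau^3/6\le h^{3/2}/2$, so Minkowski's inequality gives $\|R\|\le5bLh^{3/2}S=C_0$. ∎

### Proof of Theorem 1

Let $w_k=W_2(\nu_k,\pi)$. We may assume $w_0<\infty$. Given $k$ with $w_k<\infty$, take $X\sim\pi$ and $Y\sim\nu_k$ with $\|X-Y\|=w_k$. Let $\xi$ be a standard Gaussian vector independent of $(X,Y)$.

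With $X'$ from the Lemma, the pair $(X',T(Y,\xi))$ couples $\pi$ and $\nu_{k+1}$, and

$$
X'-T(Y,\xi)=U+\lambda\xi+N+R, \tag{6}
$$

where

$$
U=X-Y-hb\big(\nabla V(X)-\nabla V(Y)\big),\qquad \lambda=\sqrt{2h}\,\big(\sigma(X)-\sigma(Y)\big).
$$

The terms $U$, $\lambda\xi$ and $N$ are pairwise orthogonal in $L^2$. Indeed, given $(X,Y)$, the first is constant, the second is odd in $\xi$, and the third is even in $\xi$ with mean zero. Their norms are as follows.

- The eigenvalues of $I-hb\nabla^2V$ lie in $[0,1-\alpha bh]$, so $\|U\|\le(1-\alpha bh)w_k$.
- By (4), $\|\lambda\xi\|^2=d\,\|\lambda\|^2\le\frac12\alpha C_Vdh\,w_k^2$.
- For fixed $v$ we have $\mathbb E[(\xi\cdot v)^2|\xi|^2]=(d+2)|v|^2$, and so $\mathbb E|(\xi\xi^{\mathsf T}-I)v|^2=(d+1)|v|^2$. Thus $\|N\|=B_0$.

Pythagoras' theorem and the triangle inequality now give

$$
w_{k+1}\le\sqrt{q^2w_k^2+B_0^2}+C_0 . \tag{7}
$$

On $[0,\infty)$, the map $w\mapsto\sqrt{q^2w^2+B_0^2}$ is increasing and $q$-Lipschitz, and it fixes $w_*=B_0/\sqrt{1-q^2}$. Hence

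$$
(w_{k+1}-w_*)_+\le q\,(w_k-w_*)_++C_0 .
$$

Summing the geometric series gives $w_k\le q^kw_0+C_0/(1-q)+w_*$. ∎

### Proof of Theorem A

It remains to compare constants. The first condition in (2) gives $h\le1/(bL)$, and the second says exactly that $(\alpha bh)^2<2A$. Since $C_Vd=4b/(1+\delta)$,

$$
q^2=1-6A+(\alpha bh)^2<1-4A .
$$

Thus $A<\frac14$, $q\le1-2A$ and $1-q^2\ge A(2-A)$.

Clearly $C_0\le2C$, so $C_0/(1-q)\le C/A$. Finally, $G^2\le\alpha C_VS^2/d$ and $d+1\le2d$ give

$$
B_0^2\le\tfrac12\alpha C_Vh^2S^2=\frac{2\alpha b\,h^2S^2}{(1+\delta)d}\le B^2 .
$$

So Theorem 1 applies, and each of its three terms is at most the corresponding term of (3). ∎

**Remark.** The condition $q<1$ in Theorem 1 cannot be relaxed. For the Student family $V=1+|x|^2$ we have $\alpha=L=C_V=2$, and (1) gives

$$
\mathbb E|x_{k+1}|^2=q^2\,\mathbb E|x_k|^2+2dh .
$$

If $q\ge1$, then $W_2(\nu_k,\pi)\to\infty$.

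## 4. Complement: the zeroth-order scheme

This section is not needed for Theorem A. Fix $\eta>0$ and an integer $m\ge1$. In (1), replace $\nabla V(x)$ by the Gaussian smoothing estimator [12]

$$
g(x)=\frac1m\sum_{i=1}^m\frac{V(x+\eta z_i)-V(x)}{\eta}\,z_i ,
$$

using fresh independent standard Gaussian vectors $z_i$ at each step. The noise term remains $\sqrt{2hV(x)}\,\xi$. (The factor $h$ is missing from the displayed algorithm in [1, §4], but is used in the proof there.)

**Theorem B ([1, Theorem 3]).** *Assume (2) and*

$$
h<\frac{\alpha m\delta}{24(1+\delta)b(d+5)L^2}.
$$

*Then the modified chain satisfies (3) with $A,B,C$ replaced by*

$$
A'=\frac A2,\qquad
B'=B+\frac{bh}{\sqrt m}\Big(2\sqrt{d+5}\,G+\eta L(d+3)^{3/2}\Big),\qquad
C'=C+\eta Lbh\sqrt d .
$$

*Proof.* We first derive the standard bounds on the estimator. Gaussian integration by parts gives $\bar g(y):=\mathbb Eg(y)=\mathbb E\nabla V(y+\eta z_1)$. Hence $|\bar g(y)-\nabla V(y)|\le\eta L\sqrt d$.

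Each summand of $g(y)$ differs from $(\nabla V(y)\cdot z_i)z_i$ by at most $\frac12\eta L|z_i|^3$. Bounding its variance by its second moment gives

$$
\mathbb E|g(y)-\bar g(y)|^2\le\frac1m\Big(2(d+2)|\nabla V(y)|^2+\tfrac12\eta^2L^2(d+3)^3\Big).
$$

Two new terms now appear in (6). The first is $hb(\bar g(Y)-\nabla V(Y))$. We add it to $R$, and the sum has norm at most $C_0+\eta Lbh\sqrt d\le2C'$.

The second is $M=hb(g(Y)-\bar g(Y))$. It has mean zero given $(X,Y,\xi)$, so it is orthogonal to $U$, $\lambda\xi$ and $N$. Since $\|\nabla V(Y)\|^2\le2G^2+2L^2w_k^2$, the new step condition gives

$$
\|M\|^2\le\frac{4(d+2)b^2h^2L^2}{m}\,w_k^2+(B'-B)^2\le\frac A2\,w_k^2+(B'-B)^2 .
$$

We have $q^2+A/2\le(1-A)^2=(1-2A')^2$ and $B_0^2+(B'-B)^2\le B'^2$. So (7) holds with $(q,B_0,C_0)$ replaced by $(1-2A',B',2C')$. Iterating as before,

$$
w_k\le(1-2A')^kw_0+\frac{C'}{A'}+\frac{B'}{\sqrt{1-(1-2A')^2}} .
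$$

This implies the claim, because $0\le1-2A'\le1-A'$. ∎
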